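\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cc}{\mathbb C}
\newcommand{\bb}{\mathbb B}
\newcommand{\co}{\mathcal O}
\newcommand{\ci}{\mathcal I}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\cf}{\mathcal F}
\newcommand{\cp}{\mathcal P}
\newcommand{\rs}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\M}{\mathsf M}
\newcommand{\db}{\overline\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\quo}{\operatorname{quo}}
\newcommand{\rem}{\operatorname{rem}}

\title[Extension from arbitrary analytic subspaces]{Bounded and $L^q$ extension of holomorphic functions from arbitrary analytic subspaces in strictly pseudoconvex domains}
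\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D\subset\cc^n$ be a strictly pseudoconvex domain and let $X$ be any complex subspace of a neighborhood of $\overline D$. We prove that a holomorphic function on $X\cap D$ has a bounded holomorphic extension to $D$ if and only if it extends, with a uniform bound, to small Koranyi balls. Analogous statements hold for weighted Bergman spaces and Hardy spaces of every exponent, and one linear operator provides all the extensions. Nothing is assumed about the dimension of $X$, its singularities, or its position with respect to $bD$. When $X$ is reduced, it is enough to test subsets of bounded cardinality. For hypersurfaces we find the optimal cardinality.
\end{abstract}
\maketitle

\section{Introduction}

Let $D\subset\cc^n$ be a bounded strictly pseudoconvex domain with smooth boundary and let $X$ be an analytic subset of a neighborhood of $\overline D$. By Cartan's theorem B, every holomorphic function $h$ on $X\cap D$ has a holomorphic extension to $D$. Which functions $h$ have a bounded extension, or an extension in $L^q(D)$? We answer this question for every $X$.

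For manifolds the answer is classical. Henkin \cite{Hen} extended bounded functions from manifolds transverse to $bD$, and transversality was later removed, see \cite{Ama,HL}. Cumenge \cite{Cum} treated Hardy classes, and the Ohsawa--Takegoshi theorem \cite{OT} gives $L^2$ extensions on general pseudoconvex domains. More recently, Andersson \cite{And} obtained $L^q$ estimates for non-reduced spaces whose underlying set is smooth and transverse to $bD$.

When $X$ is singular, the size of $h$ is no longer the right condition: Diederich and Mazzilli \cite{DiM} found a bounded $h$ with no extension in $L^2$. Duquenoy and Mazzilli \cite{DuM} gave a sufficient condition for bounded extension from certain model hypersurfaces. Alexandre and Mazzilli studied strictly convex domains of $\cc^2$ in \cite{AM1}, and then strictly pseudoconvex domains of $\cc^n$ in \cite{AM2}, which is our starting point. In \cite{AM2}, $X$ is a hypersurface, transverse to $bD$ and locally irreducible along $bD$. Moreover, each singular point of $X$ on $bD$ must be a regular point of the singular locus, at which Whitney's fourth tangent cone has dimension $n-1$. The main theorem there turns a suitable smooth extension of $h$ into a holomorphic one, which lies in $L^q(D)$ if $1\le q<\infty$ and in $BMO(D)$ if $q=\infty$. We will remove all these hypotheses on $X$, including the one on its dimension, and replace $BMO(D)$ by $H^\infty(D)$.

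\medskip
Write $D=\{\rho<0\}$ with $\rho$ a smooth defining function, and put $r=|\rho|$. For $z,\zeta\in D$ and $v\in\cc^n$ we set
\[
|v|_z^2=\frac{|v|^2}{r(z)}+\frac{|\partial\rho(z)v|^2}{r(z)^2},\qquad \cp_c(z)=\{z+v:\ |v|_z<c\},
\]
\[
d(\zeta,z)=r(\zeta)+r(z)+|\partial\rho(\zeta)(\zeta-z)|+|\zeta-z|^2,\qquad \theta(\zeta,z)=\frac{d(\zeta,z)}{r(\zeta)}.
\]
The Koranyi ball $\cp_c(z)$ is an ellipsoid. Near $bD$ its size is about $r(z)$ in the complex normal direction and $r(z)^{1/2}$ in the complex tangential ones. We fix $c>0$, small in terms of $\rho$ only.

From now on, $X$ is the complex subspace defined by an arbitrary coherent ideal sheaf $\ci$ on a neighborhood $\Omega$ of $\overline D$, and $\co(X\cap D)=\Gamma(D,\co/\ci)$. An analytic set is given its reduced structure. For $h\in\co(X\cap D)$, the local extension norm is
\[
\cn_ch(z)=\inf\Big\{\sup_{\cp_c(z)}|g|:\ g\in\co(\cp_c(z)),\ g|_X=h\Big\}.
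\]
It vanishes when $\cp_c(z)$ misses $X$, and it is lower semicontinuous by Montel's theorem. A function or form has \emph{moderate growth} if it is $O(r^{-N})$ for some $N$. We denote by $\lambda$ the Lebesgue measure and by $u^*$ the admissible maximal function of $u$.

\begin{theorem}\label{th1}
There is a linear operator $E$, defined on all $h\in\co(X\cap D)$ for which $\cn_ch$ has moderate growth, such that $Eh\in\co(D)$ extends $h$ and, for every $N>0$,
\begin{equation}\label{main}
|Eh(z)|\le C_N\sup_{\zeta\in D}\ \theta(\zeta,z)^{-N}\cn_ch(\zeta),\qquad z\in D.
\end{equation}
Moreover, let $h\in\co(X\cap D)$, $0<q<\infty$ and $\alpha>-1$. Then $h$ has a holomorphic extension
\begin{enumerate}[(a)]
\item in $H^\infty(D)$ if and only if $\cn_ch$ is bounded;
\item in $L^q(D,r^\alpha d\lambda)$ if and only if $\cn_ch\in L^q(D,r^\alpha d\lambda)$;
\item in the Hardy space $H^q(D)$ if and only if $(\cn_ch)^*\in L^q(bD)$.
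\end{enumerate}
In each case $Eh$ is such an extension. Its norm, the least norm of an extension, and the corresponding norm of $\cn_ch$ are comparable.
\end{theorem}

Thus all obstructions to extension are visible in single Koranyi balls. Our second result is the strengthening of \cite[Theorem 1.1]{AM2} announced above. For $u\in C^\infty(D)$ put
\[
\mathcal D_ku(z)=\sum_{j=0}^k\ \sup_{|v_1|_z,\dots,|v_j|_z\le1}\big|\partial_{\overline v_1}\cdots\partial_{\overline v_j}u(z)\big|.
\]
Near $bD$, in an orthonormal frame $\epsilon_1,\dots,\epsilon_n$ with $\epsilon_1$ normal, this is comparable to the sum over $|\beta|\le k$ of the quantities $|\partial_{\overline\epsilon}^\beta u|\,r^{\beta_1+(\beta_2+\dots+\beta_n)/2}$ used in \cite{AM2}.

\begin{theorem}\label{th2}
Let $X$ be any analytic subset of $\Omega$. There is an integer $k$ with the following property. Let $1\le q\le\infty$, and suppose that $h\in\co(X\cap D)$ has an extension $\tilde h\in C^\infty(D)$ such that
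\begin{enumerate}[(i)]
\item $\mathcal D_k\tilde h\in L^q(D)$,
\item $\partial^{|\beta|}\tilde h/\partial\overline z^\beta=0$ on $X\cap D$ for $0<|\beta|\le k$.
\end{enumerate}
Then $\|Eh\|_{L^q(D)}\le C\|\mathcal D_k\tilde h\|_{L^q(D)}$. In particular, $h$ has a bounded holomorphic extension when $q=\infty$.
\end{theorem}

The condition is also necessary, since a holomorphic extension in $L^q(D)$ satisfies (i) and (ii). The assumption of \cite{AM2} that $r^N\tilde h$ vanish to high order on $bD$ is not needed.

Theorem \ref{th2} will follow from a criterion which involves only the values of $h$. It is a finiteness principle, similar in form to those for Whitney's extension problem \cite{Fef}. Given $m$, let
\[
\cf_ch(z)=\sup_{S}\ \inf\Big\{\sup_{\cp_c(z)}|g|:\ g\in\co(\cp_c(z)),\ g=h\text{ on }S\Big\},
\]
where $S$ runs over the subsets of $X\cap\cp_c(z)$ with at most $m$ points. This function is also lower semicontinuous.

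\begin{theorem}\label{th3}
Let $X$ be any analytic subset of $\Omega$.
\begin{enumerate}[(1)]
\item There is an integer $m$ such that (a), (b) and (c) hold with $\cf_ch$ in place of $\cn_ch$. In particular, $h\in\co(X\cap D)$ extends to $H^\infty(D)$ if and only if its restrictions to the subsets with at most $m$ points do so with a uniform bound.
\item Suppose that $X$ has pure dimension $n-1$. Let $\mu$ be its largest multiplicity at a point of $bD$, with $\mu=1$ if $X\cap bD=\emptyset$. Then one can take $m=2\mu-1$. Moreover, $h$ extends to $H^\infty(D)$ as soon as, for every affine disc $\Delta\subset D$ and every $S\subset X\cap\Delta$ with at most $2\mu-1$ points, $h|_S$ extends holomorphically to $\Delta$ with a bound independent of $\Delta$ and $S$.
\item For all $n\ge2$ and $\mu\ge1$, the number $2\mu-1$ in (2) cannot be lowered.
\end{enumerate}
\end{theorem}

Part (2) improves the disc criterion of \cite[Theorem 1.2]{AM2}, which led to $BMO(D)$ under the hypotheses recalled above. In Theorem \ref{th2} one can take $k=n(m+1)$. Both integers depend only on $X$ and on a compact subset of $\Omega$ containing $D$. In higher codimension, $m$ comes from a compactness argument and we have no explicit value for it.

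\medskip
The idea of extending on Koranyi balls and gluing comes from \cite{AM1,AM2}. The difficulty is that, after rescaling these balls to unit size, $X$ can degenerate in an uncontrolled way as the center approaches $bD$. Instead of parametrizing $X$, we prove a division theorem which is uniform under such degenerations. Its proof runs Oka's induction along a sequence of rescaled modules (compare \cite[Section 7.6]{Hor}), dividing at each step by a largest Taylor coefficient, as in local flattening \cite{Hir}. This yields a resolution of $\co/\ci$ with slowly varying norms, along which we solve $\db$-equations with Berndtsson--Andersson kernels. Schwarz's lemma then removes the logarithmic loss that separates $BMO$ from $H^\infty$.

For polynomial ideals, related tools appear in the recent proofs of the Arveson--Douglas conjecture. Bruce and Dor-On \cite{BD} take limits of translated ideals. Ding, Fang and Tang \cite{DFT1,DFT2} use the Hilbert scheme, a division theorem for compact families, and metrics on the coefficient spaces of a presentation. Proposition \ref{division} below is an analytic counterpart of their division theorem. Those papers concern Hilbert space estimates for polynomial modules on the ball, and the Hilbert scheme is not available in our setting.

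Section \ref{sec2} constructs $E$ and Section \ref{sec3} proves Theorem \ref{th1}. Theorems \ref{th3} and \ref{th2} are proved, in this order, in Section \ref{sec4}.

\section{Construction of the extension operator}\label{sec2}

We may assume that $X\cap D\ne\emptyset$. We take $\Omega$ connected and pseudoconvex, and we allow ourselves to shrink it finitely many times. The constants in $\lesssim$ and $\eqsim$ never depend on $h$ or on the points involved. The unit ball is $\bb$, and $\mm_x$ is the maximal ideal of $\co_x$. We use the basic theorems of local analytic geometry freely, see \cite{GR}. One consequence of Krull's intersection theorem will be needed several times:
\begin{equation}\label{krull}
\begin{gathered}
\text{if the coefficients of }G=\textstyle\sum c_\beta(\sigma)w^\beta\in\cc\{\sigma,w\}\text{ lie in an ideal }\mathfrak a\subset\cc\{\sigma\},\\
\text{then }G\in\mathfrak a\,\cc\{\sigma,w\}.
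\end{gathered}
\end{equation}

\subsection{Koranyi balls and temperate norms}
When no argument is shown, $d$ and $\theta$ mean $d(\zeta,z)$ and $\theta(\zeta,z)\ge1$. Since $\partial\rho$ is Lipschitz,
\begin{equation}\label{quasi}
d(\zeta,z)\eqsim d(z,\zeta),\quad d(\zeta,z)\lesssim d(\zeta,\xi)+d(\xi,z),\quad \theta(\zeta,z)\lesssim\theta(\zeta,\xi)\theta(\xi,z).
\end{equation}
We also have $|v|\le r(z)^{1/2}|v|_z$ and $|\partial\rho(\zeta)v|\lesssim (r(z)+d^{1/2}r(z)^{1/2})|v|_z$. Hence
\begin{equation}\label{compare}
|\zeta-z|_\zeta\le2\theta,\qquad |v|_\zeta\lesssim\theta\,(r(z)/d)^{1/2}|v|_z .
\end{equation}
By Taylor's formula there is $c_0>0$ such that $\cp_{c_0}(z)\Subset D$ and such that, for $\zeta\in\cp_{c_0}(z)$, the ratios $r(\zeta)/r(z)$ and $|v|_\zeta/|v|_z$ lie in $[\frac12,2]$. We assume $c\le c_0/2$. The volume form of the metric $|\cdot|_z$ is comparable to $dV=r^{-n-1}d\lambda$. We recall the standard estimate
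\begin{equation}\label{volume}
\int_{\{z\in D:\ d(\zeta,z)\le t\}}r^\alpha\,d\lambda\lesssim t^{n+1+\alpha}\qquad(\alpha>-1).
\end{equation}

The next lemma is a Bernstein inequality, proved by the usual argument with the ideal of Taylor coefficients (see \cite{RY}).

\begin{lemma}\label{bernstein}
Let $V$ and $V'\subset\co(\Omega,V)$ be finite dimensional vector spaces, let $\Omega'\Subset\Omega$ be a neighborhood of $\overline D$, and let $0<\eta\le c_0$. There are $C$ and $M$ such that, for every norm on $V$ and all $f\in V'$, $\zeta\in D$ and $\xi\in\Omega'$,
\[
\|f(\xi)\|\le C(1+|\xi-\zeta|_\zeta)^M\sup_{\cp_\eta(\zeta)}\|f\|.
\]
\end{lemma}
\begin{proof}
Composing with linear forms, we may assume $V=\cc$. Write $f(\zeta+\tau v)=\sum c_j(\sigma)\tau^j$, where $\sigma=(f,\zeta,v)$. Near a given $\sigma$, finitely many $c_0(\sigma),\dots,c_M(\sigma)$ generate the ideal of all the $c_j$. Apply \eqref{krull} to the tail of the series. By compactness we get $M$ and $\tau_0>0$ such that
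\[
|f(\zeta+\tau v)|\lesssim\max_{j\le M}|c_j\tau^j|\qquad\text{for }\zeta\in\overline D,\ |v|=1,\ |\tau|\le\tau_0.
\]
Cauchy's inequalities on the disc $|\tau|<\eta/|v|_\zeta$ now give the result when $|\xi-\zeta|\le\tau_0$. Otherwise $r(\zeta)^{-1}\lesssim|\xi-\zeta|_\zeta^2$. Since $V'$ is finite dimensional and $\Omega$ is connected, the first case gives
\[
|f(\xi)|\lesssim\sup_{B(\zeta,\tau_0)}|f|\lesssim r(\zeta)^{-M}\sup_{\cp_\eta(\zeta)}|f|.\qedhere
\]
\end{proof}

A family $(\|\cdot\|_z)_{z\in D}$ of norms on a finite dimensional space $V$ is called \emph{temperate} if $\|v\|_z\lesssim\theta(\zeta,z)^M\|v\|_\zeta$ for some $M$. For a fixed norm $|\cdot|$ on $V$, we then have $r(z)^M|v|\lesssim\|v\|_z\lesssim|v|$. Given such a family and a finite dimensional $V'\subset\co(\Omega,V)$, we always equip $V'$ with the norms
\begin{equation}\label{induced}
\|f\|_z=\sup_{\xi\in\cp_{c_0}(z)}\|f(\xi)\|_z .
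\end{equation}
Finally we put $d_X(z)=\inf_{x\in X\cap D}d(z,x)$, so that $d_X\ge r$.

\begin{lemma}\label{schwarz}
The norms \eqref{induced} are temperate. If $V=\cc$ with its usual norm and the elements of $V'$ vanish on $X$, then for some $M$
\[
|f(z)|\lesssim\theta^M\min\big(1,d_X(z)/d\big)^{1/2}\|f\|_\zeta,\qquad f\in V'.
\]
\end{lemma}
\begin{proof}
For $\xi\in\cp_{c_0}(z)$, \eqref{compare} gives $|\xi-\zeta|_\zeta\lesssim\theta$. The first assertion thus follows from Lemma \ref{bernstein}, and so does the second unless $d_X(z)$ is much smaller than $d$. In that case choose $x\in X\cap D$ with $t=d(z,x)\le2d_X(z)$. Consider $\xi=z+\tau(x-z)$ for $|\tau|\le\eta(d/t)^{1/2}$, with $\eta$ small and fixed. Then $|\xi-z|\le\eta d^{1/2}$ and $|\partial\rho(\zeta)(\xi-z)|\lesssim d$. Hence $\xi\in\Omega'$, $|\xi-\zeta|_\zeta\lesssim\theta$, and $|f(\xi)|\lesssim\theta^M\|f\|_\zeta$. As $f(\xi)=0$ for $\tau=1$, Schwarz's lemma in $\tau$ concludes the proof.
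\end{proof}

\subsection{Division along a sequence of modules}
Fix a free ultrafilter on $\mathbb N$. Limits in $k$, and the words ``almost all $k$'', refer to it. Let $\rs_n$ be the set of sequences of germs at $0\in\cc^n$ of the form
\[
g_k(w)=G(\sigma_k,w),\qquad G\in\cc\{\sigma,w\},\quad\sigma_k\to0,
\]
where the number of parameters $\sigma$ is finite but arbitrary. Two sequences are identified if they agree for almost all $k$. Then $\rs_n$ is an integral domain, and $\rs_0$ is the ring of bounded sequences of numbers. For almost all $k$, the $g_k$ are holomorphic and uniformly bounded on a fixed neighborhood of $0$, where they converge to $g_\infty=G(0,\cdot)$. Weierstrass preparation and division hold in $\rs_n$, because they hold in $\cc\{\sigma,w\}$.

\begin{lemma}\label{gauss}
\begin{enumerate}[(i)]
\item Every nonzero $g\in\rs_n^s$ can be written $g=\varepsilon\hat g$, with $\varepsilon\in\rs_0$, $\hat g\in\rs_n^s$ and $\hat g_\infty\ne0$.
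\item Let $\delta\in\rs_n$ with $\delta_\infty\neq0$, and let $0\ne\varepsilon\in\rs_0$. If $g\in\rs_n^s$ and $\delta g\in\varepsilon\rs_n^s$, then $g\in\varepsilon\rs_n^s$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{krull}, $G=\sum c_i(\sigma)G_i(\sigma,w)$, where the $c_i$ are finitely many Taylor coefficients in $w$ of the components of $G$. One of them, say $c_1$, has the largest modulus at $\sigma_k$ for almost all $k$. Put $\varepsilon_k=c_1(\sigma_k)$. The ratios $c_i(\sigma_k)/\varepsilon_k$ are bounded, so $\hat g=g/\varepsilon$ lies in $\rs_n^s$. One of its coefficients equals $1$, which proves (i).

For (ii), write $g=\varepsilon'\hat g$ as in (i). Then $(\varepsilon'/\varepsilon)\delta\hat g\in\rs_n^s$, while some coefficient of $\delta\hat g$ has a nonzero limit. Hence $\varepsilon'/\varepsilon$ is bounded.
\end{proof}

Let $\M\subset\rs_n^s$ be the submodule generated by $F^1,\dots,F^J$. We denote by $\cm_k$ the sheaf generated by $F^1_k,\dots,F^J_k$ on a fixed small neighborhood of $0$, and we put
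\[
\M^{\rm sat}=\{g\in\rs_n^s:\ \varepsilon g\in\M\text{ for some }0\neq\varepsilon\in\rs_0\}.
\]
If $g\in\M^{\rm sat}$, then $g_k$ is a section of $\cm_k$ on a fixed neighborhood of $0$, for almost all $k$.

\begin{proposition}\label{oka}
There are finitely many $G^l\in\M^{\rm sat}$ and an integer $m$ with the following property. For every small neighborhood $U$ of $0$ there are a neighborhood $U'\subset U$ of $0$, a constant $C$ and, for almost all $k$, linear maps $a^l_k:H^\infty(U)^s\to H^\infty(U')$ of norm at most $C$, such that $R_kg=g-\sum_la^l_k(g)G^l_k$ satisfies:
\begin{enumerate}[(i)]
\item $R_kg=0$ if $g$ is a section of $\cm_k$;
\item for each $w$ in a dense subset of $U'$ there is a set $Y\subset U$ of at most $m$ points such that $R_kg(w)=0$ whenever $g\in\mm_y^m\co_y^s$ for all $y\in Y$.
\end{enumerate}
\end{proposition}
We always take $U'$ so small that the $G^l_k$ are uniformly bounded sections of $\cm_k$ on $U'$.

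\begin{proof}
We argue by induction on $n\ge0$. If $\M=0$, take $R_kg=g$ and $Y=\{w\}$. Otherwise let $\varrho\geq1$ be the rank of $\M$, and assume that the matrix $\mathbf F=(F^1,\dots,F^\varrho)$ has rank $\varrho$. Apply Lemma \ref{gauss}(i) to the vector of its maximal minors. They are all divisible by some $\varepsilon$ and, after permuting the rows, the top minor is $\varepsilon\delta$ with $\delta_\infty\ne0$. Write vectors as $g=(g',g'')\in\cc^\varrho\times\cc^{s-\varrho}$. Multiplying $\mathbf F$ on the right by the adjugate of its top block and dividing by $\varepsilon$, we obtain by Cramer's rule a matrix
\[
Q=\begin{pmatrix}\delta I_\varrho\\ \Gamma\end{pmatrix}
\]
whose columns belong to $\M^{\rm sat}$. Since the rank is $\varrho$, these columns span $\M$ over the fraction field of $\rs_n$. Therefore
\begin{equation}\label{graph}
\delta g''=\Gamma g'
\end{equation}
for all $g\in\M^{\rm sat}$. The same relation, with $\delta_k$ and $\Gamma_k$, holds for all sections of $\cm_k$.

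If $\delta_\infty(0)\ne0$, which is always the case when $n=0$, we take $R_kg=g-Q_kg'/\delta_k$ and $Y=\{w\}$.

Otherwise we make a linear change of coordinates $w=(x,y)\in\cc^{n-1}\times\cc$ and divide $Q$ by a unit. We may then assume that $\delta$ is a monic polynomial of degree $p\ge1$ in $y$, with coefficients in $\rs_{n-1}$, and that $\delta_\infty(0,y)=y^p$. Weierstrass division gives
\[
g'=\delta\quo(g)+\rem(g).
\]
We identify $\rem(g)$, a polynomial of degree less than $p$ in $y$, with its vector of coefficients in $\rs_{n-1}^{\varrho p}$. Let $\M_1\subset\rs_{n-1}^{\varrho p}$ be generated by the $\rem(y^iF^j)$ with $i<p$. The induction hypothesis provides elements $G_1^l\in\M_1^{\rm sat}$ and an integer $m_1\geq1$.

We lift each $G^l_1$ to $\M^{\rm sat}$. There are $\varepsilon\ne0$ and $f\in\M$ with $\varepsilon G^l_1=\rem(f)$. The element $f-Q\quo(f)$ of $\M^{\rm sat}$ has the form $(\varepsilon G_1^l,f_2)$, and $\delta f_2=\varepsilon\Gamma G^l_1$ by \eqref{graph}. By Lemma \ref{gauss}(ii), $f_2$ is divisible by $\varepsilon$. Thus $\tilde G^l=(G_1^l,f_2/\varepsilon)$ belongs to $\M^{\rm sat}$. The elements required in the statement are the $\tilde G^l$ and the columns of $Q$.

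Given $U$, choose a small polydisc $U_1\times\Delta\Subset U$ such that, for almost all $k$ and all $x\in U_1$, the zeros of $\delta_k(x,\cdot)$ lie in $\frac12\Delta$. Division by $\delta_k$ defines linear maps $\quo_k$ and $\rem_k$ on $\co(U_1\times\Delta)^s$, and they are uniformly bounded for the sup norm. By uniqueness of division, they agree with $\quo$ and $\rem$ on the $y^iF^j$. Let $a^l_{1,k}$ and $R_{1,k}$ be given by the induction hypothesis for $U_1$. On a small enough polydisc $U'$ we set
\[
R_kg=g-Q_k\quo_k(g)-\sum_la^l_{1,k}(\rem_kg)\,\tilde G^l_k.
\]
By construction and by \eqref{graph},
\begin{equation}\label{two}
(R_kg)'=R_{1,k}(\rem_kg),\qquad \delta_k(R_kg)''=\Gamma_k(R_kg)'+\delta_kg''-\Gamma_kg'.
\end{equation}

Let $g$ be a section of $\cm_k$. By theorem B, $g=\sum b_jF^j_k$ on $U_1\times\Delta$. Dividing the $b_j$ by $\delta_k$, we see that $\rem_kg$ is a section of $\cm_{1,k}$. Hence $(R_kg)'=0$, and then $(R_kg)''=0$ by \eqref{two} and \eqref{graph}. This proves (i).

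For (ii), take $w=(x,y)$ with $\delta_k(w)\ne0$ and with $x$ in the dense set given by induction. Such points are dense in $U'$. Let $Y_1$ be the set attached to $x$, and put
\[
Y=\{w\}\cup\{(x_1,y_1):\ x_1\in Y_1,\ \delta_k(x_1,y_1)=0\},\qquad m=1+pm_1.
\]
At a point $(x_1,y_1)$ of the second set we have $\mm^p\subset(\delta_k)+\mm_{x_1}\co$, hence $\mm^m\subset(\delta_k)+\mm_{x_1}^{m_1}\co$. Moreover, taking remainders is an isomorphism of $\co_{x_1}$-modules from $\bigoplus_{y_1}\co_{(x_1,y_1)}/(\delta_k)$ onto $\co_{x_1}^p$. So if $g$ vanishes to order $m$ on $Y$, then $\rem_kg$ vanishes to order $m_1$ on $Y_1$. Also $g(w)=0$. Now \eqref{two} gives $R_kg(w)=0$.
\end{proof}

The $G^l_k$ are only defined near $0$. For modules obtained by rescaling a fixed sheaf, we can replace them by global sections.

\begin{lemma}\label{global}
Let $f_1,\dots,f_J$ be $\cc^s$-valued holomorphic functions near a compact set containing the points $z_k$. Suppose that
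\[
F^j_k(w)=T_kf_j(z_k+t_kA_kw),
\]
where the numbers $t_k>0$ and the square matrices $A_k,T_k$ are bounded, and $|\det A_k\det T_k|\gtrsim t_k^{N_0}$ for some integer $N_0\geq0$. Let $G\in\M^{\rm sat}$.
\begin{enumerate}[(i)]
\item There is $N$ such that $t^NG\in\M$.
\item $G$ is a finite $\rs_n$-linear combination of elements $\hat G\in\rs_n^s$ of the form $\hat G_k=\sum_jp_{j,k}F^j_k$, where the $p_{j,k}$ are polynomials of degree bounded independently of $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\varepsilon G=\sum b_jF^j$ with $\varepsilon\ne0$, and put $\tau_k=t_k^{N_0}/(\det A_k\det T_k)$. Choose one parameter sequence $\sigma_k$ in terms of which $\varepsilon,G,b_j,z,t,A,T,\tau$ are all expressed, and regard these as convergent power series. The germs in $\cc\{\sigma\}$ that vanish at almost all $\sigma_k$ form a prime ideal. It defines a reduced irreducible germ $(Z,0)$. By \eqref{krull}, a series in $\cc\{\sigma,w\}$ is zero in $\rs_n$ if and only if it vanishes on $Z\times\cc^n$ near $0$. So our identities hold there.

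Let $\mathcal G=\co^s_{Z\times\cc^n}/(F^1,\dots,F^J)$. The class of $G$ in $\mathcal G$ is killed by $\varepsilon$. Since $\varepsilon$ is not a zero divisor in $\co_{Z,0}$, it is not one in $\co_{Z,\sigma}$ for $\sigma$ near $0$. Consider a point where $t\ne0$. There $A$ and $T$ are invertible, because $\tau\det A\det T=t^{N_0}$. In the coordinates $(\sigma,\xi)$, with $\xi=z+tAw$, the stalk of $\mathcal G$ is therefore isomorphic to $\co^s_{(\sigma,\xi)}/(f_1(\xi),\dots,f_J(\xi))$. Modulo any power of $\mm_\xi$ this is a free $\co_{Z,\sigma}$-module. By Krull's theorem, multiplication by $\varepsilon$ is injective on this stalk. Hence the class of $G$ is supported in $\{t=0\}$. R\"uckert's Nullstellensatz gives
\[
t^NG=\sum a_jF^j\quad\text{in }\co^s_{Z\times\cc^n,0},
\]
which proves (i).

By Taylor's formula, $F^j=P^j+t^NF^j_1$, with $P^j\in\co_{Z,0}[w]^s$ and $F_1^j$ holomorphic. Put $u=G-\sum a_jF^j_1$. Then $(a,u)$ solves the linear system $\sum a_jP^j=t^Nu$, whose coefficients lie in $\co_{Z,0}[w]$. The ring $\co_{Z\times\cc^n,0}$ is flat over $\co_{Z,0}[w]$, since the two Noetherian rings have the same completion at the origin. So $(a,u)=\sum\beta_i\,(a^i,u^i)$, where the $(a^i,u^i)$ are solutions that are polynomial in $w$. Put $\hat G^i=u^i+\sum_ja^i_jF_1^j$. Then $G=\sum\beta_i\hat G^i$ and $t^N\hat G^i=\sum_ja_j^iF^j$, which proves (ii).
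\end{proof}

\subsection{Uniform local extension and division}
An ellipsoid is the image $B$ of $\bb$ under an invertible complex affine map, and $B/\nu$ is the image of $\frac1\nu\bb$.

\begin{proposition}\label{local}
For each compact $K\subset\Omega$ there is an integer $\nu$ such that every ellipsoid $B\subset K$ carries a linear map $R_B:H^\infty(B)\to H^\infty(B/\nu)$, of norm at most $\nu$, with the following properties.
\begin{enumerate}[(i)]
\item $R_Bg-g$ is a section of $\ci$, and $R_Bg=0$ if $g$ is a section of $\ci$.
\item For each $w$ in a dense subset of $B/\nu$ there is a set $Y\subset B$ of at most $\nu$ points such that $R_Bg(w)=0$ whenever $g\in\ci_y+\mm_y^\nu$ for all $y\in Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
The assertion for a given $B$ becomes weaker as $\nu$ grows. Suppose that for every $k$ it fails with $\nu=k$ for some $B_k=\Lambda_k(\bb)$. Let $f_j$ generate $\ci$ near the limit of the centers, and apply Proposition \ref{oka} to $F^j_k=f_j\circ\Lambda_k$. A bounded function $g$ that lies in $\cm_{k,y}+\mm_y^m$ for all $y\in Y$ is the sum of a combination of the $F_k^j$ with polynomial coefficients and of a function vanishing to order $m$ on $Y$. So $R_kg(w)=0$. Thus the assertion holds with a fixed $\nu$ for almost all $B_k$, a contradiction.
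\end{proof}

\begin{proposition}\label{division}
Let $V$ be a finite dimensional space with temperate norms, let $\cm\subset\co\otimes V$ be generated by $f_1,\dots,f_J\in\co(\Omega,V)$, and let $0<b\le c_0$. There is an integer $\nu$ with the following property. Put
\[
V'=\Big\{\sum p_jf_j:\ p_j\text{ polynomials of degree at most }\nu\Big\},
\]
and let $e(\xi):V'\to V$ be evaluation at $\xi$. For every $z\in D$ there is a linear map $\mathcal S_z$, from the bounded sections of $\cm$ on $\cp_b(z)$ to $H^\infty(\cp_{b/\nu}(z),V')$, such that
\[
e\,\mathcal S_zg=g,\qquad\sup_{\cp_{b/\nu}(z)}\|\mathcal S_zg\|_z\le\nu\sup_{\cp_b(z)}\|g\|_z.
\]
\end{proposition}
\begin{proof}
Again suppose that the assertion fails at some $z_k$ with $\nu=k$. Put $t_k=r(z_k)^{1/2}$, and let $\Lambda_k(w)=z_k+t_kA_kw$ map $\bb$ onto $\cp_b(z_k)$. Choose $T_k:V\to\cc^s$ with $|T_kv|\eqsim\|v\|_{z_k}$, the constants depending only on $s=\dim V$. The matrices $A_k$ and $T_k$ are bounded, and their inverses are bounded by a power of $1/t_k$. So Proposition \ref{oka} and Lemma \ref{global} apply to $F^j_k=T_kf_j\circ\Lambda_k$.

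They give fixed $\eta>0$ and $\nu_0$ such that, for almost all $k$, every bounded section $g$ of $\cm$ on $\cp_b(z_k)$ can be written
\[
g=\sum_ia_{i,k}(g)\,v_{i,k}\quad\text{on }\cp_\eta(z_k).
\]
Here the number of terms is fixed, the $a_{i,k}$ are uniformly bounded linear maps into $H^\infty(\cp_\eta(z_k))$, and the $v_{i,k}$ belong to the space $V'$ defined with $\nu_0$. Moreover $\|v_{i,k}(\xi)\|_{z_k}\lesssim1$ for $\xi\in\cp_\eta(z_k)$. By Lemma \ref{bernstein}, $\|v_{i,k}\|_{z_k}\lesssim1$. Reading the same sum as a $V'$-valued function defines $\mathcal S_{z_k}g$. The assertion therefore holds with a fixed $\nu$ for almost all $k$, a contradiction.
\end{proof}

\subsection{Gluing on a Koranyi covering}\label{gluing}
Let $\nu$ be given by Proposition \ref{local} for $K=\overline D$. Put $b_0=c/(4\nu)$, $V_0=\cc$ and $\cm_0=\ci$. Suppose that $b_j$, a space $V_j$ with temperate norms, and a coherent sheaf $\cm_j\subset\co\otimes V_j$ have been defined. After shrinking $\Omega$, theorem A gives finitely many global generators of $\cm_j$. Proposition \ref{division} with $b=b_j/8$ yields a space $V_{j+1}$, an evaluation map $e_{j+1}$, a radius $b_{j+1}\le b_j/8$ and maps $\mathcal S^{j+1}_z$. The norms on $V_{j+1}$ are temperate by Lemma \ref{schwarz}, and $\cm_{j+1}=\ker e_{j+1}$ is coherent by Oka's theorem. We stop at $V_n$. Note that
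\[
e_je_{j+1}=0,\qquad \|e_j(z)v\|_z\le\|v\|_z .
\]

Put $a=b_n/10$ and choose a maximal family of pairwise disjoint balls $\cp_{a/10}(z_i)$. The balls $\cp_{a/2}(z_i)$ cover $D$. By comparison of volumes, the balls $U_i=\cp_a(z_i)$ form a locally finite covering with bounded overlap. So there is a smooth partition of unity $(\chi_i)$ subordinate to $(U_i)$ with $|\db\chi_i(\zeta)|_\zeta\lesssim1$. If $U_i$ meets $U_{i'}$, then $\cp_{b_j/8}(z_i)\subset\cp_{b_j}(z_{i'})$ for all $j$.

Let $h\in\co(X\cap D)$. For each $I=(i_0,\dots,i_j)$ with $j\le n$ and $U_I=\bigcap_l U_{i_l}\ne\emptyset$, we define a holomorphic function $h_I:\cp_{b_j}(z_{i_0})\to V_j$. First, $h_i=R_Bg$, where $B=\cp_{c/4}(z_i)$ and $g$ is any bounded extension of $h$ to $B$. This does not depend on $g$. Next, for $I=(i_0,\dots,i_{j+1})$, consider the \v Cech coboundary
\[
(\check\delta h)_I=\sum_l(-1)^lh_{I\setminus i_l}\quad\text{on }\cp_{b_j/8}(z_{i_0}).
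\]
It is a section of $\cm_j$. For $j=0$ this holds because each $h_i$ extends $h$. For $j\ge1$ we have $e_j\check\delta h=\check\delta\check\delta h=0$ on $U_I$, hence on the whole ball. We put $h_I=\mathcal S^{j+1}_{z_{i_0}}(\check\delta h)_I$, so that $e_{j+1}h_I=(\check\delta h)_I$.

For $0\le j\le n$ we now define the smooth $V_j$-valued $(0,j)$-form
\[
\phi_j=\sum_{I=(i_0,\dots,i_j)}h_I\,\chi_{i_0}\,\db\chi_{i_1}\wedge\dots\wedge\db\chi_{i_j}.
\]
It depends linearly on $h$. Since $\sum\chi_i=1$ and $\sum\db\chi_i=0$, we have
\begin{equation}\label{zigzag}
\db\phi_j=e_{j+1}\phi_{j+1}\qquad(0\le j<n).
\end{equation}
Let $\|\phi_j(\zeta)\|_\zeta$ be the norm obtained from $|\cdot|_\zeta$ on forms and $\|\cdot\|_\zeta$ on $V_j$. Propositions \ref{local} and \ref{division} give
\begin{equation}\label{phi}
\|\phi_j(\zeta)\|_\zeta\lesssim\max_{i:\ \zeta\in U_i}\cn_{c/4}h(z_i).
\end{equation}

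\subsection{The Berndtsson--Andersson kernel}
By Forn\ae ss' theorem \cite{For}, there are a holomorphic embedding $\Psi$ of a neighborhood of $\overline D$ into some $\cc^{n'}$ and a smooth function $\rho_0$, with positive definite real Hessian, such that $\rho_0\circ\Psi$ is a defining function of $D$. Write $\rho=u\,\rho_0\circ\Psi$ with $u>0$ smooth. Using a Hefer decomposition of $\Psi$, write
\[
u(\zeta)\,\partial\rho_0(\Psi(\zeta))\big(\Psi(\zeta)-\Psi(z)\big)=\sum_jg_j(\zeta,z)(\zeta_j-z_j),
\]
with $g_j$ smooth on $\overline D\times\overline D$ and holomorphic in $z$. Put $g=\sum g_jd\zeta_j$ and $\Phi=r(\zeta)+\sum g_j(\zeta_j-z_j)$. Then $g=\partial\rho(\zeta)+O(r(\zeta)+|\zeta-z|)$. The convexity of $\rho_0$ gives
\[
\re\Phi\ge r(\zeta)/2,\qquad\re\Phi\gtrsim r(\zeta)+r(z)+|\zeta-z|^2.
\]
It follows that $|\Phi|\eqsim d$. We set $\gamma(\tau)=e^{1-\sqrt\tau}$ for $\re\tau>0$, and
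\[
\mathsf Q=\frac g{\rho(\zeta)},\qquad
\mathsf s=\frac{\sum(\overline\zeta_j-\overline z_j)d\zeta_j}{r(\zeta)}+\frac{\overline{\partial\rho(\zeta)(\zeta-z)}}{r(\zeta)^2}\,\partial\rho(\zeta).
\]
Then $\langle\mathsf s,\zeta-z\rangle=|\zeta-z|^2_\zeta$ and $1+\langle\mathsf Q,z-\zeta\rangle=\Phi/r(\zeta)$. The associated kernel is
\[
K(\zeta,z)=\sum_{l=0}^{n-1}c_{n,l}\,\gamma^{(l)}\Big(\frac\Phi{r(\zeta)}\Big)\frac{\mathsf s\wedge(\db\mathsf Q)^l\wedge(\db\mathsf s)^{n-1-l}}{|\zeta-z|_\zeta^{2(n-l)}},
\]
where $\db$ acts in both variables and the $c_{n,l}$ are constants. Let $K_{j-1}$ be its component of degree $j-1$ in $d\overline z$. For a $(0,j)$-form $\omega$ put $K\omega(z)=\pm\int_D\omega(\zeta)\wedge K_{j-1}(\zeta,z)$. Since $\mathsf Q$ is holomorphic in $z$ and $\gamma(1)=1$, the weighted Koppelman formula of \cite{BA} reads, with the appropriate signs,
\begin{equation}\label{koppelman}
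\omega=\db K\omega+K\db\omega
\end{equation}
for smooth $(0,j)$-forms with compact support in $D$ and $j\ge1$.

\begin{lemma}\label{kernel}
Measure the differentials in $\zeta$ with $|\cdot|_\zeta$ and those in $z$ with $|\cdot|_z$. For every $N$,
\begin{equation}\label{K1}
|K_{j-1}(\zeta,z)|\le C_N\,\theta^{-N}(r(z)/d)^{(j-1)/2}\,|\zeta-z|_\zeta^{1-2n}.
\end{equation}
Uniformly in $z\in D$ and $t>0$,
\begin{equation}\label{K2}
\int_{t\le d(\zeta,z)<2t}\theta^{-n-1}|\zeta-z|_\zeta^{1-2n}\,dV(\zeta)\lesssim1.
\end{equation}
If $\omega$ is a smooth $\db$-closed $(0,j)$-form of moderate growth and $j\ge1$, then $K\omega$ is smooth, has moderate growth, and satisfies $\db K\omega=\omega$.
\end{lemma}
\begin{proof}
We first measure all the differentials, including the $d\overline z_i$, with $|\cdot|_\zeta$. Write $r=r(\zeta)$ and $\ell=|\zeta-z|_\zeta\le2\theta$. A covector of Euclidean length $1$ has norm at most $r^{1/2}$, while $\partial\rho(\zeta)$ and $\db\rho(\zeta)$ have norm at most $r$. Also $|\zeta-z|\le r^{1/2}\ell$ and $|\partial\rho(\zeta)(\zeta-z)|\le r\ell$. Differentiating term by term, we get
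\[
|g|\lesssim r\theta,\qquad|\db\mathsf Q|\lesssim\theta,\qquad|\mathsf s|\lesssim\ell,\qquad|\db\mathsf s|\lesssim1+\ell .
\]
On $\re\tau\ge\frac12$, each $\gamma^{(l)}$ decays faster than any power of $|\tau|$. Hence $|K|\lesssim\theta^{-N}\ell^{1-2n}$ for every $N$. By \eqref{compare}, measuring one differential with $|\cdot|_z$ instead costs a factor $\lesssim\theta(r(z)/d)^{1/2}$. This proves \eqref{K1}.

In \eqref{K2}, the region $\ell\ge c_0$ is controlled by \eqref{volume}, because $\theta^{-n-1}dV=d^{-n-1}d\lambda$. Where $\ell<c_0$ we have $\ell\eqsim|\zeta-z|_z$ and $r(\zeta)\eqsim r(z)$, and the integral is bounded by rescaling to the unit ball.

For $z$ in a compact subset of $D$, the kernel and its derivatives in $z$ vanish to infinite order as $\zeta\to bD$. Near the diagonal, the substitution $\zeta=z+v$ allows us to differentiate under the integral. So $K\omega$ is smooth. Applying \eqref{koppelman} to $\omega$ multiplied by cutoff functions and passing to the limit gives $\db K\omega=\omega$. Moderate growth follows from \eqref{K1}, \eqref{K2} and $r(\zeta)^{-1}\le\theta/r(z)$.
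\end{proof}

\subsection{The extension operator}
Assume that $\cn_{c/4}h$ has moderate growth. By \eqref{phi}, so do the $\phi_j$. Letting $K$ act componentwise, we define by descending induction
\begin{equation}\label{psi}
\psi_n=\phi_n,\qquad\psi_j=\phi_j-e_{j+1}K\psi_{j+1},\qquad Eh=\psi_0.
\end{equation}
Each $\psi_j$ is smooth, of moderate growth, and $\db$-closed. Indeed, $\psi_n$ is closed for degree reasons. If $\psi_{j+1}$ is closed, \eqref{zigzag} and Lemma \ref{kernel} give $\db\psi_j=e_{j+1}(\phi_{j+1}-\psi_{j+1})$. This is zero, because $\psi_n=\phi_n$ and $e_{j+1}e_{j+2}=0$.

So $Eh$ is holomorphic and depends linearly on $h$. On $U_i$, the holomorphic function
\[
Eh-h_i=\sum_{i'}\chi_{i'}(h_{i'}-h_i)-e_1K\psi_1
\]
is locally a combination of sections of $\ci$ with smooth coefficients. Taking the holomorphic part of the Taylor series at $x$, we see that it lies in $\ci_x+\mm_x^l$ for every $l$, hence in $\ci_x$. Thus $Eh$ extends $h$.

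\section{Estimates of the extension operator}\label{sec3}

In this section we prove Theorem \ref{th1}.

\subsection{The pointwise estimate and bounded extension}
Fix $N>0$ and put
\[
W(z)=\sup_{\zeta\in D}\theta(\zeta,z)^{-N}\cn_{c/4}h(\zeta),\qquad\kappa(z)=\big(r(z)/d_X(z)\big)^{1/4}\le1.
\]
We will show that
\begin{equation}\label{EW}
|Eh|\lesssim W.
\end{equation}
By \eqref{quasi} we have $W(\zeta)\lesssim\theta^NW(z)$, so we may assume that $W$ is finite everywhere. We also have $d_X(z)\lesssim d_X(\zeta)+d\lesssim\theta\,d_X(\zeta)$. Therefore
\begin{equation}\label{weights}
W(\zeta)\kappa(\zeta)\lesssim\theta^N\,W(z)\min\big(1,d/d_X(z)\big)^{1/4}.
\end{equation}
If the right-hand side of \eqref{phi} is not zero, one of the balls $\cp_{c/4}(z_i)$ involved meets $X$, and then $\kappa(\zeta)\eqsim1$. Hence $\|\phi_j\|\lesssim W\kappa$ for all $j$.

We claim that $\|\psi_j\|\lesssim W\kappa$ for $1\le j\le n$. This holds for $j=n$. Suppose that it holds for some $j\ge2$. Passing from the norm $\|\cdot\|_\zeta$ on $V_j$ to $\|\cdot\|_z$ costs a fixed power of $\theta$. This power and the one in \eqref{weights} are absorbed by \eqref{K1}. Split $D$ into the shells $t\le d<2t$, where $t=2^ir(z)$ and $i\ge0$. By \eqref{K2},
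\[
\|K\psi_j(z)\|_z\lesssim W(z)\sum_t\Big(\frac{r(z)}t\Big)^{1/2}\Big(\frac t{d_X(z)}\Big)^{1/4}\lesssim W(z)\kappa(z).
\]
By \eqref{psi}, the claim holds for $j-1$.

For $j=1$ the kernel has no factor $(r(z)/d)^{1/2}$. Instead we use that the elements of $V_1$ vanish on $X$. Move $e_1(z)$ inside the integral and apply Lemma \ref{schwarz}. The same decomposition gives
\[
|e_1(z)K\psi_1(z)|\lesssim W(z)\sum_t\min\Big(1,\frac{d_X(z)}t\Big)^{1/2}\min\Big(1,\frac t{d_X(z)}\Big)^{1/4}\lesssim W(z),
\]
since the terms decay geometrically on both sides of $t=d_X(z)$. This proves \eqref{EW}.

As $\cn_{c/4}h\le\cn_ch$, we obtain \eqref{main}. Since $Eh$ has moderate growth, $\cn_{c/4}h$ has moderate growth if and only if $\cn_ch$ has, so the domain of $E$ is the one stated. Finally, every holomorphic extension $H$ of $h$ satisfies
\begin{equation}\label{necessary}
\cn_ch(z)\le\sup_{\cp_c(z)}|H|.
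\end{equation}
Together with \eqref{main} and $\theta\ge1$, this proves (a).

\subsection{$L^q$ extension}
If $\zeta'\in\cp_{c/4}(\zeta)$, then $\cp_{c/4}(\zeta)\subset\cp_c(\zeta')$. So $\cn_{c/4}h(\zeta)\le\cn_ch(\zeta')$, and also $\theta(\zeta',z)\eqsim\theta(\zeta,z)$. Averaging over $\zeta'$ gives
\[
W(z)^q\lesssim\int_D\theta(\zeta,z)^{-Nq}\,\cn_ch(\zeta)^q\,dV(\zeta).
\]
Choose $N$ with $Nq>n+1+\alpha$. By \eqref{volume},
\[
\int_D\theta(\zeta,z)^{-Nq}r(z)^\alpha d\lambda(z)\lesssim r(\zeta)^{n+1+\alpha},
\]
hence $\int W^qr^\alpha d\lambda\lesssim\int(\cn_ch)^qr^\alpha d\lambda$. If the last integral is finite, $W$ is finite, so $Eh$ is defined and \eqref{EW} gives the required bound.

Conversely, \eqref{necessary} and the plurisubharmonicity of $|H|^q$ give $\cn_ch(z)^q\lesssim\int_{\cp_{2c}(z)}|H|^qdV$. Fubini's theorem finishes the proof of (b).

\subsection{Extension in Hardy spaces}
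For $\xi\in bD$ let $\mathcal A(\xi)=\{z\in D:\ d(z,\xi)<Ar(z)\}$, with $A$ large, and $u^*(\xi)=\sup_{\mathcal A(\xi)}|u|$. Different values of $A$ give equivalent quantities $\|u^*\|_{L^q(bD)}$, and for holomorphic $u$ they are equivalent to the $H^q$ norm \cite{FS,Ste}. So \eqref{necessary} gives the necessity in (c).

For the converse we use the tangential maximal function argument of \cite{FS}. Put $u=((\cn_ch)^*)^{q/2}$, and let $\mathbf Mu$ be its Hardy--Littlewood maximal function for the nonisotropic balls of $bD$. Given $\zeta\in D$ and $\xi\in bD$, the set $\{\xi':\ \zeta\in\mathcal A(\xi')\}$ has area $\gtrsim r(\zeta)^n$. It lies in a ball centered at $\xi$ of area $\lesssim d(\zeta,\xi)^n$. Hence
\[
\cn_ch(\zeta)^{q/2}\lesssim\theta(\zeta,\xi)^n\,\mathbf Mu(\xi).
\]
If $z\in\mathcal A(\xi)$, then $\theta(\zeta,\xi)\lesssim\theta(\zeta,z)$. With $N=2n/q$ we obtain $(W^*)^{q/2}\lesssim\mathbf Mu$. Since $\mathbf M$ is bounded on $L^2(bD)$, (c) follows from \eqref{EW}. This completes the proof of Theorem \ref{th1}.\qed

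\begin{remark}
Theorem \ref{th1} fails if $X$ is only assumed to be analytic in $D$. In the unit disc, let $X$ be a sequence that violates the Blaschke condition and has at most one point in each $\cp_c(z)$. If $h$ equals $1$ at one point and $0$ at the others, then $\cn_ch\le1$, but $h$ has no bounded extension.
\end{remark}

\section{Finite sets, discs and smooth extensions}\label{sec4}

In this section $X$ is reduced.

\subsection{Finite sets}
Proposition \ref{local} involves finitely many jets of $h$, and we must replace them by finitely many values. The first lemma is a form of the uniform Artin--Rees theorem of Bierstone and Milman \cite{BM}. We include a proof, since it follows quickly from Section \ref{sec2}. The second is a variant of the uniform Chevalley lemma, for which see \cite{ABM}.

\begin{lemma}\label{artin}
Let $\Theta$ be a matrix of holomorphic functions near a compact set $K$, and let $\ell\ge1$. There is $L$ such that, for all $x\in K$, every germ $g$ at $x$ with $\Theta g\equiv0$ modulo $\mm_x^L$ is congruent modulo $\mm_x^\ell$ to a germ in $\ker\Theta$.
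\end{lemma}
\begin{proof}
Otherwise there are counterexamples $(x_k,g_k)$ with $L=k$. Choose $t_k\le1/k$ so small that $|\Theta g_k|\le t_k^{k-1}$ on $B(x_k,t_k)$, and that the Taylor polynomial of $g_k$ of degree $\ell-1$ is at distance more than $t_k$ from those of the germs in $\ker\Theta$. Apply Proposition \ref{oka} and Lemma \ref{global}(i) to the columns of $\Theta(x_k+t_kw)$. We get fixed $N$ and $\eta$ such that, for almost all $k$, $\Theta g_k=\Theta\tilde g_k$ on $B(x_k,\eta t_k)$ with $|\tilde g_k|\lesssim t_k^{k-1-N}$. The Taylor polynomial of $\tilde g_k$ of degree $\ell-1$ is then $O(t_k^{k-N-\ell})$. Since $g_k-\tilde g_k\in\ker\Theta$, this is a contradiction.
\end{proof}

\begin{lemma}\label{points}
Let $K\subset X$ be compact and $\ell\ge1$. There is $m_0$ such that for each $x\in K$ one can find sets $S_i\subset X$, $i\in\mathbb N$, of at most $m_0$ points and tending to $x$, with the following property. If holomorphic functions $g_i$ vanish on $S_i$ and a subsequence converges to $g$ uniformly near $x$, then $g\in\ci_x+\mm_x^\ell$.
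\end{lemma}
\begin{proof}
The statement is local on $K$. Near a given point write $X=\bigcup X_s$, where the $X_s$ are the irreducible components of the germ. By the local parametrization theorem, a linear projection $\pi_s$ makes $X_s$ a finite branched covering of a polydisc in $\cc^{n_s}$. Moreover, a linear form $y_s$ separates the points of the fibers outside a proper analytic subset $\Sigma_s$ of this polydisc. Put
\[
P_s(w',\tau)=\prod_{\xi\in X_s,\ \pi_s\xi=w'}(\tau-y_s(\xi)),\qquad\delta_s(w)=\frac{\partial P_s}{\partial\tau}(\pi_sw,y_s(w)).
\]
The function $\delta_s$ is nonzero on a dense subset of $X_s$. Let $f_{sj}$ generate the ideal sheaf $\ci_s$ of $X_s$, and define
\[
\Theta\big(g,(u_{sj})\big)=\Big(\delta_sg-\sum_ju_{sj}f_{sj}\Big)_s .
\]
The first component of any germ in $\ker\Theta$ lies in $\bigcap\ci_s=\ci$. Let $L$ be given by Lemma \ref{artin}. It suffices to arrange that $\delta_sg\in\ci_{s,x}+\mm_x^L$ for each $s$ with $x\in X_s$.

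Fix such an $s$ and drop it from $\pi,y,P,\Sigma$. For $g$ holomorphic near $x$, and $w'\notin\Sigma$ near $\pi x$, put
\[
\mathcal Lg(w',\tau)=\sum_\xi g(\xi)\frac{P(w',\tau)}{\tau-y(\xi)},
\]
the sum being over the points of the fiber above $w'$ that are close to $x$. This is a polynomial in $\tau$. Its coefficients are bounded by a constant times $\sup|g|$, so they extend holomorphically across $\Sigma$. On $X_s$ near $x$ we have $\mathcal Lg(\pi w,y(w))=\delta_s(w)g(w)$.

Choose points $w'_i\to\pi x$ such that the grids $w'_i+\frac1i\{0,\dots,L-1\}^{n_s}$ avoid $\Sigma$. Include in $S_i$ the points of $X_s$ close to $x$ that lie above the $i$-th grid. Their number is bounded independently of $x$. If $g_i$ vanishes on $S_i$, the coefficients of $\mathcal Lg_i$ vanish on the grid, and so do their divided differences. In the limit, the coefficients of $\mathcal Lg$ belong to $\mm_{\pi x}^L$. Hence $\delta_sg\in\ci_{s,x}+\mm_x^L$.
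\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}(1)]
Let $K\subset\Omega$ be a compact set containing $D$. Take $\nu$ from Proposition \ref{local}, take $m_0$ from Lemma \ref{points} for $K\cap X$ and $\ell=\nu$, and put $m=\nu m_0$. Let $H\in\co(D)$ be any extension of $h$, and let $B=\cp_c(z)$. Let $w$ and $Y$ be as in Proposition \ref{local}(ii).

Let $S_i$ be the union of the sets attached by Lemma \ref{points} to the points of $Y\cap X$. For large $i$ we have $S_i\subset B$, so there is $g_i\in\co(B)$ with $g_i=h$ on $S_i$ and $|g_i|\le\cf_ch(z)+1/i$. A subsequence converges to some $g$ with $|g|\le\cf_ch(z)$. By Lemma \ref{points}, $g-H\in\ci_y+\mm_y^\nu$ for all $y\in Y$. Therefore
\[
|R_BH(w)|=|R_Bg(w)|\le\nu\,\cf_ch(z).
\]
By density this bound holds on $B/\nu$, where $R_BH$ extends $h$. We have proved that
\begin{equation}\label{NF}
\cn_{c/\nu}h\le\nu\,\cf_ch\le\nu\,\cn_ch .
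\end{equation}
It remains to apply Theorem \ref{th1} with the radii $c$ and $c/\nu$.
\end{proof}

\subsection{Hypersurfaces and discs}
\begin{proof}[Proof of Theorem \ref{th3}(2)]
Let $m=2\mu-1$. Define $\cf'_ch(z)$ like $\cf_ch(z)$, except that $S$ must lie on a complex line $L$ and that $g$ is only required to be holomorphic on the disc $L\cap\cp_c(z)$. Then $\cf'_ch\le\cf_ch$. By Theorem \ref{th1}, it suffices to find $\nu$ such that $\cn_{c/\nu}h\le\nu\,\cf'_ch$ for all $h$. Suppose that this fails with $\nu=k$ for some $h_k$ at some $z_k$, and let $z_\infty=\lim z_k$.

If $z_\infty\in D$, choose balls $U'\Subset U$ centered at $z_\infty$ with $U\subset\cp_c(z_k)$ for almost all $k$. The space $\co(X\cap U)$ is complete for locally uniform convergence. By theorem B and the open mapping theorem, $h_k$ has an extension to $U'$ bounded by $C\sup_{X\cap U}|h_k|\le C\cf'_ch_k(z_k)$. This is a contradiction. The case $z_\infty\notin X$ is trivial.

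So let $z_\infty\in X\cap bD$, and let $f$ generate $\ci$ near $z_\infty$. Put $r_k=r(z_k)\to0$ and $F_k=f\circ\Lambda_k$, where $\Lambda_k$ is affine and maps $\bb$ onto $\cp_c(z_k)$. The linear part of $\Lambda_k$ has norm $O(r_k^{1/2})$, and its inverse has norm $O(r_k^{-1})$. Hence the Taylor coefficients of $F_k$ of order $j$ are $O(r_k^{j/2})$, and one of order at most $\mu$ has modulus $\gtrsim r_k^\mu$.

Write $F=\varepsilon\hat F$ as in Lemma \ref{gauss}, and let $p$ be the order of $\hat F_\infty$ at $0$. Then $|\varepsilon_k|\lesssim r_k^{p/2}$. If we had $p\ge2\mu$, a coefficient of $\hat F_\infty$ of order at most $\mu$ would be nonzero, which is absurd. So $p\le2\mu-1$.

In suitable linear coordinates $(x,y)$, on a fixed polydisc $U_1\times\Delta\subset\bb$, the function $\hat F_k$ is a unit times a monic polynomial $\delta_k$ of degree $p$ in $y$, whose zeros lie in $\frac12\Delta$. Divide any holomorphic extension of $h_k\circ\Lambda_k$ by $\delta_k$. The remainder is again an extension. For $x$ in a dense subset of $U_1$, the zeros of $\delta_k(x,\cdot)$ are simple. For such $x$, the remainder coincides with that of any holomorphic function on $\{x\}\times\Delta$ taking the same values at these $p$ points. It is therefore bounded by $C\cf'_ch_k(z_k)$, with $C$ independent of $k$. This is again a contradiction.
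\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}(3)]
Let $m=2\mu-1$ and $a=\frac{m-1}2+\frac1{2m}$. Let $D$ be the ball of radius $1$ centered at $(1,0,\dots,0)$, and
\[
X=\{z_2^m=z_1^\mu\},\qquad h=z_2^{m-1}z_1^{-a}.
\]
On $D$ we have $\re z_1>0$ and $|z_2|^2<2|z_1|$. The largest multiplicity of $X$ on $bD$ is $\mu$, attained at $0$. The set $X\cap D$ consists of the $m$ sheets $z_2=\omega z_1^{\mu/m}$, with $\omega^m=1$, and $\frac\mu m=\frac12+\frac1{2m}$. For any set $J$ of $m-1$ such roots of unity, the function
\[
z_1^{-a}\Big(z_2^{m-1}-\prod_{\omega\in J}(z_2-\omega z_1^{\mu/m})\Big)
\]
is bounded on $D$ and equals $h$ on the corresponding sheets. So $h$ can be interpolated with a uniform bound on all sets of $m-1$ points.

On the other hand, for small $t>0$ the disc $\{(t,z_2,0,\dots,0):|z_2|<t^{1/2}\}$ lies in $D$. It meets $X$ in $m$ points, all with $|z_2|<\frac12t^{1/2}$. The divided difference of $h$ at these points is $t^{-a}$. If $h$ had a bounded extension, Cauchy's formula would bound it by $Ct^{-(m-1)/2}$. This is false as $t\to0$.
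\end{proof}

\subsection{Smooth extensions}
We use the bounded quotient $\overline P/P$ on which the currents of \cite{AM1,AM2} are built, but we apply it to finite sets and in each variable separately.

\begin{proof}[Proof of Theorem \ref{th2}]
Let $m$ be given by Theorem \ref{th3} and put $k=n(m+1)$. Fix $z\in D$ and an affine map $\Lambda$ from $\bb$ onto $\cp_c(z)$. Put $u=\chi\cdot(\tilde h\circ\Lambda)$, where $\chi$ is a fixed cutoff function, supported in $2\bb$ and equal to $1$ on $\bb$. Let $S\subset\bb\cap\Lambda^{-1}(X)$ have $p$ points, $1\le p\le m$, and put $P_i(\tau)=\prod_{a\in S}(\tau-a_i)$. Define the holomorphic polynomial
\[
g(w)=\frac{(-1)^{n(p+1)}}{(\pi\,p!)^n}\int\prod_{i=1}^n\left(\frac{\overline{P_i(\zeta_i)}}{P_i(\zeta_i)}\,\frac{P_i(\zeta_i)-P_i(w_i)}{\zeta_i-w_i}\right)\frac{\partial^{n(p+1)}u}{\partial\overline\zeta_1^{\,p+1}\cdots\partial\overline\zeta_n^{\,p+1}}\,d\lambda(\zeta).
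\]
The product is bounded for $w\in\bb$ and $\zeta\in2\bb$, uniformly in $S$. Hence
\[
\sup_\bb|g|\lesssim\int_{\cp_{2c}(z)}\mathcal D_k\tilde h\,dV.
\]

For $w=a\in S$, the $i$-th factor equals $\overline{P_i(\zeta_i)}/(\zeta_i-a_i)$. In one variable, for a test function $\varphi$ and $0\le j\le p$, integration by parts and the Cauchy--Pompeiu formula give
\[
\int\frac{(\overline\tau-\overline a_i)^j}{\tau-a_i}\,\frac{\partial^{p+1}\varphi}{\partial\overline\tau^{\,p+1}}\,d\lambda(\tau)=(-1)^{j+1}\pi\,j!\,\frac{\partial^{p-j}\varphi}{\partial\overline\tau^{\,p-j}}(a_i).
\]
Expand the monic polynomial $\overline{P_i}$ in powers of $\overline\zeta_i-\overline a_i$. We find that $g(a)$ equals $u(a)$ plus a combination of antiholomorphic derivatives of $u$ at $a$, of orders between $1$ and $np$. These vanish by (ii). Thus $g=h\circ\Lambda$ on $S$, and
\[
\cf_ch(z)\lesssim\int_{\cp_{2c}(z)}\mathcal D_k\tilde h\,dV.
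\]
By Jensen's inequality and Fubini's theorem, $\|\cf_ch\|_{L^q(D)}\lesssim\|\mathcal D_k\tilde h\|_{L^q(D)}$ for $1\le q\le\infty$. Theorems \ref{th3} and \ref{th1} now give the result.
\end{proof}

\end{document}
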